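\documentclass[10pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pt}{\partial_t}
\newcommand{\test}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{u^\mu}
\newcommand{\dv}[1]{\mathrm{div}\left(#1\right)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title[Singular diffusion by duality]{A short proof of well-posedness\\
for singular diffusion\\ with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorem of Coclite, Holden, and Risebro for the equation $\pt u=\dv{k(x)\nabla G(u)}$ with zero flux through the boundary of a bounded Lipschitz domain $B$, where $G$ is Lipschitz continuous and nondecreasing. The difference of two solutions is tested against the solution of a linear ordinary differential equation. This gives $\norm{u(t)-v(t)}_{L^1(B)}\le\norm{u_0-v_0}_{L^1(B)}$ for all weak solutions, with no entropy condition and no exponential factor. The symmetric matrix $k$ need only be bounded, measurable, and uniformly positive definite. Existence of an entropy solution follows, in the same generality, by weak compactness.
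\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the degenerate parabolic equation
\begin{equation*}
  \pt u=\dv{k(x)\nabla G(u)},\quad u|_{t=0}=u_0,
\end{equation*}
on a bounded Lipschitz domain $B\subset\R^d$ with outer normal $\nu$, subject to
\begin{equation*}
  k(x)\nabla G(u)\cdot\nu=0\quad\text{on }\partial B.
\end{equation*}
The function $G$ is Lipschitz continuous and nondecreasing. It may be constant on whole intervals, so solutions can have jumps.

For diagonal $k$ of class $C^2$, Coclite, Holden, and Risebro \cite[Theorem 2.3]{CHR} proved that entropy solutions satisfy
\begin{equation*}
  \norm{u(t)-v(t)}_{L^1(B)}\le\norm{u_0-v_0}_{L^1(B)}e^{Ct}.
\end{equation*}
Their proof doubles all variables and couples the mollifier to a cut-off at the boundary. Our aim is a much simpler proof. It applies to any bounded, measurable, symmetric, and uniformly positive definite $k$, and gives the following, see Theorem~\ref{thm:stab}:

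\smallskip
\textit{Any two weak solutions satisfy $\norm{u(t)-v(t)}_{L^1(B)}\le\norm{u_0-v_0}_{L^1(B)}$ for all $t\ge0$.}
\smallskip

Here is the argument. Put $w=u-v$ and write $G(u)-G(v)=bw$, where $b$ is bounded and nonnegative. Let $J$ be the Neumann resolvent $(I-\lambda\,\mathrm{div}\,k\nabla)^{-1}$, and let $A=(I-J)/\lambda$. Since $A$ is bounded, the backward problem $\pt\test=bA\test$ is an ordinary differential equation, however rough or degenerate $b$ may be. Its solution satisfies the exact identity
\begin{equation*}
  \frac{d}{dt}\int_B (Jw)\test\,dx=\int_B(Jw-w)\,\pt\test\,dx.
\end{equation*}
Moreover, $\test$ obeys a maximum principle, and $\pt\test$ is bounded in $L^2$ independently of $\lambda$. As $Jw\to w$ in $L^2$, the theorem follows on sending $\lambda\to0$. The only tools are the Lax--Milgram lemma and Banach's fixed point theorem.

Existence was obtained in \cite[Theorem 3.1]{CHR} for $k_i=k_i(x_i)$, by adding a viscous term $\mu\Delta u$ and estimating the variation of the solutions. We use the same approximation, but the stability theorem lets us work with weak limits. Theorem~\ref{thm:exist} states, for the general $k$ above:

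\smallskip
\textit{For every bounded $u_0$ there is exactly one weak solution, and it is an entropy solution.}
\smallskip

The $L^1$ contraction principle for equations of this kind is classical, and our contribution is the proof. One standard route, see \cite{BCS,Vazquez}, constructs a contraction semigroup and identifies weak solutions with its orbits by a separate uniqueness theorem. A second doubles variables, as in Otto \cite{Otto} and Carrillo \cite{Carrillo}. The third, to which our proof belongs, is Holmgren's duality method, see Aronson, Crandall, and Peletier \cite{ACP}. The closest versions we know are those of Eymard, Gallou\"et, and Herbin \cite[Theorem 18.3]{EGH}, on $C^2$ domains, and of Droniou, Eymard, and Talbot \cite[Appendix C]{DET}, who prove uniqueness for a measurable diffusion matrix. See also \cite{GMP}. In these works the coefficient $b$ is approximated by nondegenerate ones, and a parabolic dual problem has to be solved and estimated. We keep their energy estimate, but leave $b$ alone and replace the operator by its Yosida approximation, so that no parabolic theory is needed. We have not found this variant in the literature. Applying a resolvent to the equation for $w$ is an idea of Br\'ezis and Crandall \cite{BC}. There, and in \cite{dTEJ}, it yields uniqueness, while the contraction comes from the construction of solutions. The convex combination in \eqref{eq:duhamel} is akin to the one in the scheme of Berger, Br\'ezis, and Rogers \cite{BBR}.

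The existence theorem of \cite{CHR} also asserts strong convergence of the viscous approximations. We prove this in Section~\ref{sec:strong} for every diagonal $k$ of class $C^1$. That section, which is not needed for well-posedness, does use a doubling of the space variable, though only in the interior.

\section{Stability for space dependent diffusion}\label{sec:stab}

Consider the problem
\begin{equation}\label{eq:problem}
  \begin{cases}
    \pt u=\dv{k(x)\nabla G(u)}&\text{in }(0,\infty)\times B,\\
    k(x)\nabla G(u)\cdot\nu=0&\text{on }(0,\infty)\times\partial B,\\
    u(0,\cdot)=u_0&\text{in }B,
  \end{cases}
\end{equation}
under the following hypotheses, which are weaker than those of \cite{CHR}:
\begin{enumerate}
\item[(H.1)] $B\subset\R^d$ is open and bounded, and its boundary is locally Lipschitz;
\item[(H.2)] $k\in L^\infty(B;\R^{d\times d})$ is symmetric and uniformly positive definite;
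\item[(H.3)] $G$ is nondecreasing and has a Lipschitz constant $L>0$;
\item[(H.4)] $u_0\in L^\infty(B)$.
\end{enumerate}
Let $\Omega=[0,\infty)\times B$, $\Omega_T=[0,T]\times B$, and $V=H^1(B)$. The inner product and norm of $L^2(B)$ are $(\cdot,\cdot)$ and $\norm{\cdot}$. We set
\begin{equation*}
  a(f,\psi)=\int_B k\nabla f\cdot\nabla\psi\,dx,\qquad h=k^{1/2},\qquad
  g(u)=\int_0^u\sqrt{G'(\xi)}\,d\xi.
\end{equation*}

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:problem} is a function $u\in L^\infty(\Omega)$, weakly continuous in $t$ with values in $L^2(B)$, such that $\nabla G(u)\in L^2(\Omega_T;\R^d)$ for all $T$ and
\begin{equation}\label{eq:weak}
  \int_\Omega\big[u\pt\test-k\nabla G(u)\cdot\nabla\test\big]\,dxdt+\int_Bu_0\test(0,x)\,dx=0
\end{equation}
for all $\test\in C_0^\infty([0,\infty)\times\overline B)$.
\end{definition}

\begin{definition}\label{def:entropy}
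A weak solution is an entropy solution if $u\in C([0,\infty);L^1(B))$ and, for all $T$, we have $\nabla g(u)\in L^2(\Omega_T;\R^d)$ and
\begin{multline}\label{eq:entropy}
  \int_{\Omega_T}\big[\eta(u)\pt\test-\eta'(u)k\nabla G(u)\cdot\nabla\test\big]\,dxdt
  -\int_B\eta(u)\test\,dx\Big|_{t=0}^{t=T}\\
  \ge\int_{\Omega_T}\eta''(u)\abs{h\nabla g(u)}^2\test\,dxdt
\end{multline}
whenever $\eta\in C^2(\R)$ is convex and $0\le\test\in C^\infty([0,T]\times\overline B)$.
\end{definition}

\begin{remark}
In \cite{CHR} the Neumann condition is listed separately, as the vanishing of a normal trace. This is the trace on $(0,\infty)\times\partial B$ of the divergence-free field $(u,-k\nabla G(u))$, see \cite{CF} and the proof of \cite[Theorem 3.1]{CHR}. By the Gauss--Green formula that defines it, the trace vanishes exactly when \eqref{eq:weak} extends to test functions that are nonzero on $\partial B$. The stability proof in \cite{CHR} uses the condition in the form $\int_{\Omega_T}\abs{k\nabla G(u)\cdot\nabla\chi_\sigma}\,dxdt\to0$, for cut-off functions $\chi_\sigma\to1$. This also gives \eqref{eq:weak}, on testing with $\test\chi_\sigma$. Hence the solutions of \cite{CHR} are weak solutions in our sense.

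The trace has to be taken in space-time. Requiring zero flux only at almost every fixed time would not give uniqueness even for the heat equation on $(0,1)$, where one could prescribe the middle-thirds Cantor measure in $t$ as inflow at $x=0$.
\end{remark}

Using test functions of product form and the density of $C^\infty(\overline B)$ in $V$, we see that \eqref{eq:weak} is equivalent to
\begin{equation}\label{eq:var}
  (u(t),f)+\int_0^t a(G(u),f)\,ds=(u_0,f),\qquad t\ge0,\ f\in V.
\end{equation}
For $\lambda>0$ and $f\in L^2(B)$, the Lax--Milgram lemma gives a unique $Jf\in V$ with
\begin{equation}\label{eq:J}
  (Jf,\psi)+\lambda a(Jf,\psi)=(f,\psi),\qquad\psi\in V.
\end{equation}
Put $A=(I-J)/\lambda$. We need the following textbook facts.

\begin{lemma}\label{lem:J}
The operators $J$ and $A$ are bounded and symmetric on $L^2(B)$, and $A\ge0$. For $f\in L^2(B)$ and $\psi\in V$,
\begin{enumerate}
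\item[(a)] $a(Jf,\psi)=(Af,\psi)$ and $(A\psi,\psi)\le a(\psi,\psi)$;
\item[(b)] $\norm{Jf}\le\norm f$, and $Jf\to f$ in $L^2(B)$ as $\lambda\to0$;
\item[(c)] if $c_1\le f\le c_2$ for constants $c_1,c_2$, then $c_1\le Jf\le c_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\psi=J\tilde f$ in \eqref{eq:J} shows that $J$ is symmetric and, with $\tilde f=f$, that $\norm{Jf}\le\norm f$. Thus $A$ is symmetric and nonnegative. The identity in (a) restates \eqref{eq:J}. Since $\psi=\lambda A\psi+J\psi$, it gives
\begin{equation*}
  \lambda\norm{A\psi}^2+a(J\psi,J\psi)=(A\psi,\psi)=a(J\psi,\psi)
  \le a(J\psi,J\psi)^{1/2}a(\psi,\psi)^{1/2}.
\end{equation*}
Hence $(A\psi,\psi)\le a(\psi,\psi)$ and $\norm{\psi-J\psi}^2\le\lambda a(\psi,\psi)$, and (b) follows by density. For (c), test \eqref{eq:J} with $(Jf-c_2)^+$ and $(c_1-Jf)^+$.
\end{proof}

\begin{theorem}[{\bf Stability and Comparison}]\label{thm:stab}
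Under \textup{(H.1)--(H.4)}, let $u$ and $v$ be weak solutions of \eqref{eq:problem} with initial data $u_0$ and $v_0$. Then, for every $T\ge0$,
\begin{equation}\label{eq:comparison}
  \int_B(u(T)-v(T))^+\,dx\le\int_B(u_0-v_0)^+\,dx,
\end{equation}
and consequently
\begin{equation}\label{eq:contraction}
  \norm{u(T)-v(T)}_{L^1(B)}\le\norm{u_0-v_0}_{L^1(B)}.
\end{equation}
\end{theorem}

\begin{proof}
Let $w=u-v$. By (H.3) we can write $G(u)-G(v)=bw$, with $b$ measurable and $0\le b\le L$. Test \eqref{eq:var} with $Jf$, where $f\in L^2(B)$, and use Lemma~\ref{lem:J}(a). This shows that $t\mapsto Jw(t)$ is Lipschitz continuous in $L^2(B)$, with
\begin{equation}\label{eq:Jw}
  \pt Jw=-A(bw).
\end{equation}

Fix $T>0$ and $\psi\in V$ with $0\le\psi\le1$, and consider the backward problem
\begin{equation}\label{eq:dual}
  \pt\test=bA\test,\qquad\test(T)=\psi.
\end{equation}
With $c=L/\lambda$, variation of constants puts it in the form
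\begin{equation}\label{eq:duhamel}
  \test(t)=e^{-c(T-t)}\psi+\int_t^Tce^{-c(s-t)}
  \Big[\Big(1-\frac bL\Big)\test+\frac bL\,J\test\Big](s)\,ds.
\end{equation}
The right-hand side is an average of values of $\psi$, $\test$, and $J\test$. By Lemma~\ref{lem:J}(c), it maps $\{\test\in L^\infty(\Omega_T)\mid 0\le\test\le1\}$ into itself and is a contraction with constant $1-e^{-cT}$. So \eqref{eq:dual} has a solution, Lipschitz continuous in $t$, with $0\le\test\le1$. Since $b^2\le Lb$,
\begin{equation*}
  \norm{\pt\test}^2\le L(bA\test,A\test)=L(\pt\test,A\test)=\frac L2\frac d{dt}(A\test,\test).
\end{equation*}
Integrating, and using $A\ge0$ and Lemma~\ref{lem:J}(a), we get
\begin{equation}\label{eq:dualenergy}
  \norm{\pt\test}_{L^2(\Omega_T)}^2\le\frac L2\,a(\psi,\psi).
\end{equation}

Now \eqref{eq:Jw} and \eqref{eq:dual} give
\begin{equation*}
  \frac d{dt}(Jw,\test)=-(w,bA\test)+(Jw,\pt\test)=(Jw-w,\pt\test).
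\end{equation*}
At $t=0$ we have $(Jw,\test)=(w,J\test)\le\int_Bw(0)^+\,dx$, because $0\le J\test\le1$. Therefore, by \eqref{eq:dualenergy},
\begin{equation*}
  (Jw(T),\psi)\le\int_Bw(0)^+\,dx
  +\Big(\frac L2\,a(\psi,\psi)\Big)^{1/2}\norm{Jw-w}_{L^2(\Omega_T)}.
\end{equation*}
Let $\lambda\to0$. By Lemma~\ref{lem:J}(b) and dominated convergence,
\begin{equation*}
  (w(T),\psi)\le\int_Bw(0)^+\,dx.
\end{equation*}
Letting $\psi$ tend in $L^2(B)$ to the indicator function of $\{w(T)>0\}$ proves \eqref{eq:comparison}. Interchanging $u$ and $v$ and adding proves \eqref{eq:contraction}.
\end{proof}

\begin{remark}
Entropy solutions are weak solutions, so \eqref{eq:contraction} contains \cite[Theorem 2.3]{CHR}. The estimate there holds for every $t$ and every $C\ge0$.
\end{remark}

\section{Existence of an entropy solution}\label{sec:exist}

For $0<\mu\le1$ we add $\mu\Delta u$ to the right-hand side of the equation and require the total flux to vanish on $\partial B$. That is, we seek $\um\in L^2(0,T;V)\cap H^1(0,T;V')$, for all $T$, with $\um(0)=u_0$ and
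\begin{equation}\label{eq:visc}
  \langle\pt\um,f\rangle+a(G(\um),f)+\mu(\nabla\um,\nabla f)=0,\qquad f\in V.
\end{equation}
Such a function is produced by Galerkin's method \cite{Lions}, with the Neumann eigenfunctions of the Laplacian as basis. Indeed, $a(G(f),f)\ge0$ and $\abs{\nabla G(f)}\le L\abs{\nabla f}$ for $f\in V$, so the Galerkin approximations $u_n$ are bounded in $L^2(0,T;V)\cap H^1(0,T;V')$. This space embeds compactly in $L^2(\Omega_T)$ by the Aubin--Lions lemma. Along a subsequence, then, $u_n\to\um$ in $L^2(\Omega_T)$ and $G(u_n)\rightharpoonup G(\um)$ in $L^2(0,T;V)$, which gives \eqref{eq:visc}. From now on $\um$ is any solution of \eqref{eq:visc}, for instance a classical one as in \cite{CHR}.

\begin{theorem}[{\bf Existence}]\label{thm:exist}
Under \textup{(H.1)--(H.4)}, problem \eqref{eq:problem} has exactly one weak solution $u$, and $u$ is an entropy solution. As $\mu\to0$, we have $\um(t)\rightharpoonup u(t)$ in $L^2(B)$ for every $t$, and $G(\um)\to G(u)$ in $L^2(\Omega_T)$ for every $T$.
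\end{theorem}

For $\eta\in C^2(\R)$ and $\test\in C^\infty(\overline B)$, abbreviate
\begin{equation*}
  D(u;\test)=\int_B\big[\eta'(u)k\nabla G(u)\cdot\nabla\test+\eta''(u)\abs{h\nabla g(u)}^2\test\big]\,dx.
\end{equation*}
If $\eta''$ is bounded, mollification in time shows that $\frac d{dt}\int_B\eta(\um)\test\,dx=\langle\pt\um,\eta'(\um)\test\rangle$. So \eqref{eq:visc} gives
\begin{multline}\label{eq:viscentropy}
  \int_B\eta(\um(t))\test\,dx+\int_0^tD(\um;\test)\,ds\\
  +\mu\int_{\Omega_t}\big[\eta'(\um)\nabla\um\cdot\nabla\test+\eta''(\um)\abs{\nabla\um}^2\test\big]\,dxds
  =\int_B\eta(u_0)\test\,dx.
\end{multline}

\begin{lemma}\label{lem:bounds}
We have $\abs{\um}\le M:=\norm{u_0}_{L^\infty(B)}$. The functions $\nabla g(\um)$, $\nabla G(\um)$, and $\sqrt\mu\,\nabla\um$ are bounded in $L^2(\Omega_T;\R^d)$, and $\pt\um$ is bounded in $L^2(0,T;V')$, uniformly in $\mu$.
\end{lemma}

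\begin{proof}
Take $\test=1$ in \eqref{eq:viscentropy}. A convex $\eta\ge0$ that vanishes exactly on $[-M,M]$ gives the first claim. The choice $\eta(u)=u^2$ bounds $\nabla g(\um)$ and $\sqrt\mu\,\nabla\um$. Finally, $\abs{\nabla G(\um)}\le\sqrt L\abs{\nabla g(\um)}$, and \eqref{eq:visc} bounds $\pt\um$.
\end{proof}

In particular, \eqref{eq:viscentropy} holds for all $\eta\in C^2(\R)$. We also need a known chain rule, cf.~\cite{KO}.

\begin{lemma}\label{lem:chain}
Let $F$ be Lipschitz continuous and nondecreasing, let $\beta$ be continuous, and put $Q(\xi)=\int_0^\xi\beta\,dF$. If $\abs f\le M$ and $F(f)\in V$, then $Q(f)\in V$ and $\nabla Q(f)=\beta(f)\nabla F(f)$.
\end{lemma}

\begin{proof}
Let $F^{-1}$ be a monotone right inverse of $F|_{[-M,M]}$. On $[-M,M]$ we have $Q=\Psi\circ F$, where $\Psi$ is a primitive of the bounded function $\beta\circ F^{-1}$. The chain rule for Lipschitz functions gives $\nabla Q(f)=\beta(F^{-1}(F(f)))\nabla F(f)$. Now $F^{-1}(F(f))=f$ unless $F(f)$ is one of the countably many values that $F$ takes on an interval of positive length. On that set $\nabla F(f)=0$ almost everywhere.
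\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The embedding $L^2(B)\subset V'$ is compact. By Lemma~\ref{lem:bounds} and the Arzel\`a--Ascoli theorem, every sequence $\mu\to0$ has a subsequence along which $\um\to u$ in $C([0,T];V')$ for all $T$. Then $\abs u\le M$, the function $u$ is weakly continuous in $L^2(B)$, and $\um(t)\rightharpoonup u(t)$ for each $t$. As in Minty's method, we use the monotonicity of $G$:
\begin{equation*}
  \frac1L\norm{G(\um)-G(u)}_{L^2(\Omega_T)}^2
  \le\int_0^T(G(\um),\um-u)\,dt-\int_0^T(G(u),\um-u)\,dt\to0.
\end{equation*}
The first integral tends to zero because $G(\um)$ is bounded in $L^2(0,T;V)$, and the second by weak convergence. Hence $\nabla G(\um)\rightharpoonup\nabla G(u)$, and \eqref{eq:visc} yields \eqref{eq:var}. So $u$ is a weak solution. By Theorem~\ref{thm:stab} it is the only one, and the whole family converges.

Next let $\eta$ be convex, and put $q(\xi)=\int_0^\xi\eta'\,dG$ and $r(\xi)=\int_0^\xi\sqrt{\eta''}\,dg$. By the Cauchy--Schwarz inequality, each $F\in\{g,q,r\}$ satisfies
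\begin{equation*}
  \abs{F(\xi)-F(\zeta)}^2\le C\abs{G(\xi)-G(\zeta)},\qquad\xi,\zeta\in[-M,M].
\end{equation*}
Thus $F(\um)\to F(u)$ in $L^2(\Omega_T)$. The gradients are bounded by Lemma~\ref{lem:bounds}, so they converge weakly. By Lemma~\ref{lem:chain},
\begin{equation*}
  D(u;\test)=\int_B\big[k\nabla q(u)\cdot\nabla\test+\abs{h\nabla r(u)}^2\test\big]\,dx,
\end{equation*}
and likewise for $\um$. For $\test\ge0$, drop the term $\mu\eta''(\um)\abs{\nabla\um}^2\test$ from \eqref{eq:viscentropy} and note that $\mu\nabla\um\to0$ in $L^2$. Weak lower semicontinuity of convex integrals then gives
\begin{equation}\label{eq:twotimes}
  \int_B\big[\eta(u(t))-\eta(u(s))\big]\test\,dx+\int_s^tD(u;\test)\,d\tau\le0
\end{equation}
for $s=0$. But $u(s+\cdot)$ is the unique weak solution with initial data $u(s)$. Therefore \eqref{eq:twotimes} holds for all $0\le s\le t$.

With $\eta(u)=u^2$ and $\test=1$ we get $\norm{u(\tau)}\le\norm{u_0}$. Together with weak continuity, this shows that $u(\tau)\to u_0$ in $L^2(B)$ as $\tau\to0$. By \eqref{eq:contraction},
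\begin{equation*}
  \norm{u(t+\tau)-u(t)}_{L^1(B)}\le\norm{u(\tau)-u_0}_{L^1(B)},
\end{equation*}
so $u\in C([0,\infty);L^1(B))$.

Finally, let $\test\ge0$ depend on time as well, and put $t_n=nT/N$. Apply \eqref{eq:twotimes} on $[t_{n-1},t_n]$ with the test function $\test(t_n)$, and sum by parts:
\begin{equation*}
  \int_B\eta(u)\test\,dx\Big|_{t=0}^{t=T}+\sum_{n=1}^N\int_{t_{n-1}}^{t_n}D(u;\test(t_n))\,dt
  \le\sum_{n=1}^N\big(\eta(u(t_{n-1})),\test(t_n)-\test(t_{n-1})\big).
\end{equation*}
As $N\to\infty$, this becomes \eqref{eq:entropy}.
\end{proof}

\section{Strong convergence of the viscous approximations}\label{sec:strong}

Suppose now that $k$ is diagonal with entries $k_i=h_i^2\in C^1(B)$. To upgrade the weak convergence of $\um$, we compare $U=\um(t,x)$ with $\tilde U=\um(t,y)$. The computation is an interior version of those in \cite{Carrillo,CK,CHR}, and the cancellation in \eqref{eq:cancel} is the one used in \cite{CHR}.

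Fix $T>0$ and $0\le\chi\in C_0^\infty(B)$. Let $W_\eps$ be a standard mollifier supported in $\{\abs x\le\eps\}$, where $2\eps<\mathrm{dist}(\supp\chi,\partial B)$, and put
\begin{equation*}
  \Phi=\chi(x)W_\eps(x-y),\qquad E^\mu_\eps(t)=\iint|U-\tilde U|\,\Phi,\qquad\Gamma=|G(U)-G(\tilde U)|.
\end{equation*}
Double integrals without limits are over $B\times B$. Constants do not depend on $\mu$, and depend on $\eps$ only where indicated.

Let $\omega_\delta$ be an even mollifier on $\R$, and define $\eta$ by $\eta''=2\omega_\delta$ and $\eta(0)=\eta'(0)=0$. We use \eqref{eq:visc} once in $x$ and once in $y$, as in \eqref{eq:viscentropy}, and discard the viscous dissipation. With $\eta$ and its derivatives evaluated at $U-\tilde U$, this gives
\begin{align*}
  \frac d{dt}\iint\eta\,\Phi\le{}&
  -\iint\eta'\big[k(x)\nabla_xG(U)\cdot\nabla_x\Phi-k(y)\nabla_yG(\tilde U)\cdot\nabla_y\Phi\big]\\
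  &-\iint\eta''\big[|h(x)\nabla_xg(U)|^2+|h(y)\nabla_yg(\tilde U)|^2\big]\Phi
  +C_\eps\mu\norm{\nabla\um(t)}.
\end{align*}
As $\delta\to0$, we have $\eta'\nabla_xG(U)\to\nabla_x\Gamma$ and $-\eta'\nabla_yG(\tilde U)\to\nabla_y\Gamma$ in $L^2$. Here we use that both gradients vanish almost everywhere on $\{\Gamma=0\}$.

The bracket in the second line is at least $2\sum_ih_i(x)h_i(y)\partial_{x_i}g(U)\partial_{y_i}g(\tilde U)$. Moreover,
\begin{equation*}
  \eta''\partial_{x_i}g(U)\partial_{y_i}g(\tilde U)=-\partial_{x_i}\partial_{y_i}R_\delta,\qquad
  R_\delta=\int_{\tilde U}^U\!\int_{\tilde U}^U\omega_\delta(\xi-\zeta)g'(\xi)g'(\zeta)\,d\xi d\zeta.
\end{equation*}
To see this, write $R_\delta=P(U,U)-2P(U,\tilde U)+P(\tilde U,\tilde U)$, where $P(\alpha,\beta)$ is the integral $\int_0^\alpha\int_0^\beta$ of the same integrand, and apply the chain rule in one variable at a time. Since $(g')^2=G'$, we have $0\le R_\delta\le\Gamma$ and $R_\delta\to\Gamma$.

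Integrate in time, move all derivatives onto $\Phi$, and let $\delta\to0$. Using Lemma~\ref{lem:bounds} for the viscous term, we find for $t\le T$ that
\begin{equation}\label{eq:E}
  E^\mu_\eps(t)\le E^\mu_\eps(0)+\int_0^t\iint\Gamma\sum_{i=1}^d\Lambda_i\,ds+C_\eps\sqrt\mu,
\end{equation}
where
\begin{equation*}
  \Lambda_i=\partial_{x_i}\big(k_i(x)\partial_{x_i}\Phi\big)+\partial_{y_i}\big(k_i(y)\partial_{y_i}\Phi\big)
  +2\partial_{x_i}\partial_{y_i}\big(h_i(x)h_i(y)\Phi\big).
\end{equation*}
Expanding the derivatives gives
\begin{multline}\label{eq:cancel}
  \Lambda_i=\chi\big(h_i(x)-h_i(y)\big)^2\partial_i^2W_\eps\\
  +2\big(h_i(x)-h_i(y)\big)\big[h_i(x)\partial_i\chi+\chi\,\partial_ih_i(x)+\chi\,\partial_ih_i(y)\big]\partial_iW_\eps
  +\mathcal O(1)W_\eps.
\end{multline}
Hence $\abs{\Lambda_i}\le C\eps^{-d}$, and $\Lambda_i=0$ unless $x\in\supp\chi$ and $\abs{x-y}\le\eps$. The integral in \eqref{eq:E} is therefore at most $C\eps\norm{\nabla G(\um)}_{L^1(\Omega_T)}\le C\eps$. We conclude that
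\begin{equation}\label{eq:modulus}
  E^\mu_\eps(t)\le\iint\abs{u_0(x)-u_0(y)}\Phi+C\eps+C_\eps\sqrt\mu,\qquad0\le t\le T.
\end{equation}
This estimate leads to our last result.

\begin{theorem}\label{thm:strong}
In addition to \textup{(H.1)--(H.4)}, let $k$ be diagonal and of class $C^1$. Then, as $\mu\to0$,
\begin{equation*}
  \um\to u\quad\text{in }L^p(\Omega_T),\qquad T>0,\ 1\le p<\infty.
\end{equation*}
Every sequence $\mu\to0$ has a subsequence along which $\um\to u$ almost everywhere.
\end{theorem}

\begin{proof}
For fixed $t\le T$,
\begin{equation*}
  \int_B\chi\abs{\um-u}\,dx\le E^\mu_\eps(t)+\int_B\chi\abs{W_\eps*(\um-u)}\,dx+\int_B\chi\abs{W_\eps*u-u}\,dx.
\end{equation*}
The middle term tends to zero with $\mu$, because $\um(t)\rightharpoonup u(t)$. Let first $\mu\to0$ and then $\eps\to0$. By \eqref{eq:modulus} and the continuity of translations in $L^1$, we obtain $\um(t)\to u(t)$ in $L^1_{\mathrm{loc}}(B)$. Since $\abs{\um}\le M$, dominated convergence gives convergence in $L^p(\Omega_T)$. The last claim follows by a diagonal argument in $T$.
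\end{proof}

\begin{remark}
In \cite[Theorem 3.1]{CHR} convergence almost everywhere is stated for the whole family. The argument given there passes from subsequences to the family by uniqueness of the limit. This is valid for convergence in $L^p$, but it gives convergence almost everywhere only along subsequences. We claim no more than that either.
\end{remark}

\end{document}
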